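# A short proof of the classification of irreducible skew-Berger algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Galaev's classification of irreducible complex skew-Berger algebras. It uses no classification of Lie superalgebras, no Spencer cohomology and no computer calculation. It also corrects the original list, which omits $\mathfrak{gl}_2$ on $\mathbb C^2$ and $\mathfrak{sp}_6$ on $\Lambda^2_0\mathbb C^6$.

## 1. The theorem

Let $V$ be a complex vector space of dimension at least 2, and let $\mathfrak h\subset\mathfrak{gl}(V)$ be a subalgebra. A *skew-curvature tensor* is a symmetric bilinear map $R:V\times V\to\mathfrak h$ satisfying the Bianchi identity
$$R(x,y)z+R(y,z)x+R(z,x)y=0 .$$
We identify $R$ with the quadratic map $Q(x)=R(x,x)$. The space of skew-curvature tensors becomes
$$K(\mathfrak h)=\{Q:V\to\mathfrak h\text{ quadratic}\mid Q(x)x=0\text{ for all }x\}.$$

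The algebra $\mathfrak h$ is *skew-Berger* if the values of these maps span it. It is *symmetric* if, moreover, every linear map $S:V\to K(\mathfrak h)$ with $S_x(x)=0$ for all $x$ is zero. The *first skew-prolongation* $\mathfrak h^{[1]}$ consists of the linear maps $\varphi:V\to\mathfrak h$ with $\varphi(x)x=0$. These are the definitions of [G1], restricted to the diagonal.

In the table, $\mathfrak z$ is $0$ or $\mathbb C\,\mathrm{Id}$, and $\Lambda^k_0$ denotes the primitive part. Rows 1–24 are numbered as in [G1].

| | $\mathfrak h$ | $V$ | | $\mathfrak h$ | $V$ |
|---|---|---|---|---|---|
| 1 | $\mathfrak z\oplus\mathfrak{sl}_n$, $n\ge3$ | $\mathbb C^n$ | 14 | $\mathfrak{sp}_6$ | $\Lambda^3_0\mathbb C^6$ |
| 2 | $\mathfrak z\oplus\mathfrak{sl}_n\oplus\mathfrak{sl}_m$, $n>m\ge2$ | $\mathbb C^n\otimes\mathbb C^m$ | 15 | $\mathfrak{so}_n$, $n\ge3$ | $\mathbb C^n$ |
| 3 | $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$, $n\ge3$ | $\mathbb C^n\otimes\mathbb C^n$ | 16 | $\mathfrak g_2$ | $\mathbb C^7$ |
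| 4 | $\mathfrak{sl}_n$, $n\ge6$ | $\Lambda^2\mathbb C^n$ | 17 | $\mathfrak{spin}_7$ | $\mathbb C^8$ |
| 5 | $\mathfrak z\oplus\mathfrak{sl}_5$ | $\Lambda^2\mathbb C^5$ | 18 | $\mathfrak{sl}_2\oplus\mathfrak{sp}_{2n}$, $n\ge2$ | $\mathbb C^2\otimes\mathbb C^{2n}$ |
| 6 | $\mathfrak{sl}_n$, $n\ge3$ | $S^2\mathbb C^n$ | 19 | $\mathfrak{sl}_2$ | $\mathbb C^2$ |
| 7 | $\mathfrak z\oplus\mathfrak{sp}_{2n}$, $n\ge2$ | $\mathbb C^{2n}$ | 20 | $\mathfrak{so}_n\oplus\mathfrak{sp}_{2m}$, $n\ge3$, $m\ge2$ | $\mathbb C^n\otimes\mathbb C^{2m}$ |
| 8 | simple | adjoint | 21 | $\mathfrak g_2\oplus\mathfrak{sl}_2$ | $\mathbb C^7\otimes\mathbb C^2$ |
| 9 | $\mathfrak z\oplus\mathfrak{spin}_{10}$ | $\mathbb C^{16}$ | 22 | $\mathfrak{spin}_7\oplus\mathfrak{sl}_2$ | $\mathbb C^8\otimes\mathbb C^2$ |
| 10 | $\mathfrak e_6$ | $\mathbb C^{27}$ | 23 | $\mathfrak{so}_n\oplus\mathfrak{sl}_m$, $n,m\ge3$ | $\mathbb C^n\otimes\mathbb C^m$ |
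| 11 | $\mathfrak{sl}_2\oplus\mathfrak{so}_n$, $n\ge3$ | $\mathbb C^2\otimes\mathbb C^n$ | 24 | $\mathfrak{sp}_{2n}\oplus\mathfrak{sl}_m$, $n\ge2$, $m\ge3$ | $\mathbb C^{2n}\otimes\mathbb C^m$ |
| 12 | $\mathfrak{spin}_{12}$ | $\mathbb C^{32}$ | **25** | $\mathfrak{gl}_2$ | $\mathbb C^2$ |
| 13 | $\mathfrak{sl}_6$ | $\Lambda^3\mathbb C^6$ | **26** | $\mathfrak{sp}_6$ | $\Lambda^2_0\mathbb C^6$ |

**Theorem.** *Let $\mathfrak h\subset\mathfrak{gl}(V)$ be irreducible.*

(a) *$\mathfrak h$ is skew-Berger if and only if it appears in the table.*

(b) *Rows 1–8 and 15 have $\mathfrak h^{[1]}\neq0$, where $\mathfrak z=\mathbb C$ in rows 2 and 7. Row 7 with $\mathfrak z=0$ and rows 11–14, 19–22 are symplectic. Rows 8, 15–18 and 26 are orthogonal.*

(c) *There is an $\mathfrak h$-invariant element of $K(\mathfrak h)$ whose values span $\mathfrak h$ exactly in row 7 with $\mathfrak z=0$, in rows 11 and 19–22, and in row 8 with $\mathfrak h=\mathfrak{sl}_n$, $n\ge3$.*

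(d) *Rows 19–24 are symmetric. Hence every non-symmetric irreducible skew-Berger algebra is in rows 1–18, 25 or 26.*

(e) *No absolutely irreducible real form of row 23 or 24 is the holonomy algebra of a torsion-free connection on a purely odd supermanifold.*

**Previous results.** Without rows 25 and 26, this is the main theorem of Galaev [G1]. It is the odd counterpart of the classification of Merkulov and Schwachhöfer [MS]. Galaev's proof uses:

- Kac's classifications of simple and of $\mathbb Z$-graded Lie superalgebras [Ka];
- Spencer cohomology computed by Poletaeva and others;
- Schwachhöfer's analysis of spanning triples and tensor products [S];
- calculations in Mathematica and LiE.

Later work such as [G3] quotes the result, and I know of no other proof.

**What is new.** The proof below uses none of these four ingredients. Existence follows from explicit formulas (§3). For the converse, $Q(x)$ stabilizes $x$, which bounds the Dynkin index, and a Casimir identity removes most of the unwanted simple cases (§4). Tensor products are handled by linear algebra and one lemma on extreme weight vectors (§5). Besides standard Lie theory, we use only classical facts about particular representations, stated where needed. Part (e) also uses a general fact about holonomy.

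The statement in [G1] (arXiv version) is false without the two extra rows. Row 25 appears in the proof there but not in the table. Row 26 belongs to case (xviii) of that proof, which is listed but never treated. It differs from row 14, although both have dimension 14. The qualification on $\mathfrak z$ in (b) agrees with the table of prolongations in [G1].

## 2. Conventions

An irreducible $\mathfrak h$ equals $\mathfrak g$ or $\hat{\mathfrak g}=\mathfrak g\oplus\mathbb C\,\mathrm{Id}$, with $\mathfrak g$ semisimple. Let $G$ be the connected group of $\mathfrak g$. Fix a Cartan subalgebra $\mathfrak t$, with root system $\Delta$, Weyl group $\mathcal W$ and longest element $w_0$. Let $\lambda$ be the highest weight of $V$, and let $v_+,v_-$ be highest and lowest weight vectors. We use five elementary facts.

**(F1)** The values of the elements of $K(\mathfrak h)$ span an ideal. So $\mathfrak h$ is skew-Berger as soon as each simple factor, and the centre if present, receives a nonzero component of some $Q\in K(\mathfrak h)$.

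**(F2)** We have $Q(x)y=-2R(x,y)x$. Hence $Q(x)V\subset\mathfrak hx$.

**(F3)** If $\mathfrak g$ has a nonconstant homogeneous invariant $f$ on $V$, then $K(\hat{\mathfrak g})=K(\mathfrak g)$. Indeed, if $c(x)$ is the scalar part of $Q(x)$, then $0=df_x(Q(x)x)=(\deg f)\,c(x)f(x)$.

**(F4)** The vector $v_+\otimes v_-$ generates $V\otimes V$. So a nonzero $\mathfrak g$-module of bilinear maps on $V$ contains a weight vector that does not vanish at $(v_+,v_-)$.

**(F5)** A quadratic map that vanishes on all sums of two elements of a spanning cone is zero.

## 3. Every entry is skew-Berger

By (F1), it suffices to exhibit enough solutions.

### 3.1. Linear solutions

If $\varphi\in\mathfrak h^{[1]}$ and $\xi\in V^*$, then $x\mapsto\xi(x)\varphi(x)$ lies in $K(\mathfrak h)$. Each of the following maps satisfies $\varphi(x)x=0$.

- For $\mathfrak{so}_n\subset\mathfrak{sl}_n$, let $\varphi(x)$ be the contraction of a 3-form with $x$. These values span $\mathfrak{so}_n$.
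- For an adjoint representation, let $\varphi(x)=\operatorname{ad}x$.
- On matrices with $x^T=\pm x$, let $\varphi(x)=xa\in\mathfrak{sl}_n$, where $a^T=\mp a$.
- On $n\times m$ matrices, $m\ge1$, let $\varphi(x)y=xay-yax$. Its trace is $(m-n)\operatorname{tr}(xa)$.
- On a symplectic space $(V,\Omega)$, let $\varphi(x)y=\Omega(x,y)a+\Omega(a,y)x-\Omega(a,x)y$. This lies in $\mathfrak{sp}(V)\oplus\mathbb C$ and has nonzero scalar part.

These give the prolongations in (b). They also give rows 1, 3, 4, 6, 8, 15 and 25, row 5 with $\mathfrak z=0$, and rows 2 and 7 with $\mathfrak z=\mathbb C$.

The bilinear forms in (b) are the standard invariant forms and their tensor products. Thus (b) is proved.

### 3.2. Matrices

Let $V$ be the space of $n\times m$ matrices. Let $J=\varepsilon J^T$ be an invertible $n\times n$ matrix, where $\varepsilon=\pm1$. For an $m\times m$ matrix $\omega=-\varepsilon\omega^T\ne0$, put
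$$Q_\omega(x)y=(x\omega x^TJ)\,y-y\,(\omega x^TJx).\tag{1}$$
Clearly $Q_\omega(x)x=0$. The left factors span the orthogonal or symplectic algebra of $J$. The right factors span $\{\omega\sigma\mid\sigma^T=\varepsilon\sigma\}$. This space consists of traceless matrices, and for invertible $\omega$ it is the algebra preserving $\omega$.

This gives rows 11, 18, 20, 23, 24 and row 2 with $\mathfrak z=0$. For $m=1$ it gives row 19 and row 7 with $\mathfrak z=0$.

### 3.3. Rows 16, 17, 21 and 22

Let $\mathfrak g\subset\mathfrak{so}(U)$ be $\mathfrak g_2$ or $\mathfrak{spin}_7$, and let $\mathrm{pr}:\mathfrak{so}(U)\to\mathfrak g$ be the orthogonal projection. Write $(x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x$.

The compact group is transitive on the real unit sphere, and the stabilizer of a unit vector $x$ is irreducible on $x^\perp$. So the nonzero symmetric operator $y\mapsto\mathrm{pr}(x\wedge y)x$ on $x^\perp$ is a scalar independent of $x$. Thus a constant multiple $A(x,y)$ of $\mathrm{pr}(x\wedge y)$ acts on $x$ and $y$ exactly as $x\wedge y$ does.

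For $m=2$ and $\varepsilon=1$, the left factor in (1) is a multiple of the wedge product of the two columns. Replacing this product by $A$ gives an invariant solution for rows 21 and 22.

For rows 16 and 17, take $Q(x)=\langle x,x\rangle B-A(x,Bx)$ with $B\in\mathfrak g$, as in [G1, §4]. It is nonzero when $B\neq0$ kills a non-null vector.

### 3.4. Rows 5, 9 and 10

The representations 9 and 10 are the spaces $\mathfrak l_1$ in the gradings $\mathfrak l_{-1}\oplus\mathfrak l_0\oplus\mathfrak l_1$ of $\mathfrak e_6$ and $\mathfrak e_7$, with $\mathfrak g=[\mathfrak l_0,\mathfrak l_0]$. For $a,b\in\mathfrak l_{-1}$, put
$$Q(x)=[[x,a],[x,b]]\in\mathfrak g .$$
The Leibniz rule gives $3[x,Q(x)]=(\operatorname{ad}x)^3[a,b]=0$. To see that $Q\ne0$, take root vectors $x=E_\beta$, $a=E_{-\beta}$, $b=E_{-\gamma}$ with $\beta-\gamma$ a root.

For the centre in row 9, let $\gamma:V\to\mathbb C^{10}$ be the quadratic covariant. The classical Fierz identity says $\gamma(x)\cdot x=0$. For $a\in\mathbb C^{10}$, the Clifford product $Q(x)=a\,\gamma(x)$ therefore kills $x$. It is a bivector plus a scalar, and the scalar is not identically zero.

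For the centre in row 5, put $p(x)=x\wedge x\in\Lambda^4\mathbb C^5=(\mathbb C^5)^*$ and $Q(x)=a\otimes p(x)\in\mathfrak{gl}_5$. A generic $x$ is $e_1\wedge e_2+e_3\wedge e_4$ in some basis, and then $p(x)$ is a multiple of $e_5^*$. So $Q(x)$ kills $x$, while $\operatorname{tr}Q\neq0$.

### 3.5. Rows 12–14

Suppose that $\mathfrak g$ preserves a symplectic form $\Omega$. Define $\mu:V\to\mathfrak g^*$ by $\mu(x)(B)=\Omega(Bx,x)$.

**Lemma 1.** *$K(\mathfrak g)\neq0$ if and only if a nonzero quadratic form on $\mathfrak g^*$ vanishes on $\mu(V)$.*

*Proof.* The linearization $S^2V\to\mathfrak g^*$ of $\mu$ is onto. Given such a form $f$, the map $Q(x)=df_{\mu(x)}\in\mathfrak g$ is therefore nonzero. Differentiating $f\circ\mu=0$ gives $Q(x)x=0$.

Conversely, let $0\neq Q\in K(\mathfrak g)$. By (F2),
$$\Omega(Q(x)y,y)=-2\Omega(R(x,y)x,y)=\Omega(Q(y)x,x).$$
So $\Omega(R(x,y)z,w)$ is a nonzero symmetric bilinear form on $S^2V$. It factors through $\mathfrak g^*$ in the second argument, hence in both. The resulting quadratic form satisfies $f(\mu(x))=\Omega(Q(x)x,x)=0$. ∎

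If $2\lambda$ is not a root, then $\mu(v_++v_-)$ is a nonzero multiple of $\lambda$. In rows 12–14, the weight $\lambda$, viewed in $\mathfrak g\cong\mathfrak g^*$, has scalar square on the natural module $\mathbb C^{12}$ or $\mathbb C^6$.

In these rows all weights have multiplicity one, and those other than $\pm\lambda$ are of the form $\pm(\lambda-\alpha)$ with $\alpha\in\Delta$. Hence $\hat{\mathfrak g}(v_++v_-)=V$, so the orbit $\mathbb C^*G(v_++v_-)$ is dense. Thus $\mu(x)^2$ is scalar for every $x$. An off-diagonal entry of the matrix square is a quadratic form as in Lemma 1.

### 3.6. Row 26

Identify $V$ with the traceless $6\times6$ matrices that are self-adjoint for the symplectic form. Then $\mathfrak{sp}_6$ acts by commutators. A generic $x$ is conjugate to $\operatorname{diag}(t_1,t_1,t_2,t_2,t_3,t_3)$ with $\sum t_i=0$. So $p(x)=x^3-\frac14\operatorname{tr}(x^2)\,x$ is a scalar matrix. For $a\in\mathfrak{sp}_6$, put
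$$Q_a(x)=x^2a+xax+ax^2-\tfrac14\operatorname{tr}(x^2)\,a .$$
This lies in $\mathfrak{sp}_6$, and $[x,Q_a(x)]=[p(x),a]=0$. For $(t_1,t_2,t_3)=(0,1,-1)$ and $a$ in the first $2\times2$ block, we have $Q_a(x)=-a$. So row 26 is skew-Berger.

Neither new row is symmetric. In row 26, take $S_x=Q_{[x,u]}$ with $0\ne u\in V$; then $S_x(x)=[p(x),u]=0$. In row 25, take $S_x(y)=\Omega(x,y)\varphi(y)$ with $\varphi$ from §3.1.

## 4. Simple algebras

In §§4–5 we prove that if $K(\hat{\mathfrak g})\ne0$, then $\mathfrak g$ is in the table.

In this section $\mathfrak g$ is simple, with highest root $\theta$. Normalize the invariant form by $(\theta,\theta)=2$, and put $c(\lambda)=(\lambda,\lambda+2\rho)$. The Dynkin index $I$ is defined by $\operatorname{tr}_V(AB)=I\,(A,B)$. The adjoint representation has index $c(\theta)=2h^\vee$.

### 4.1. The index bound

The following bound and the resulting list go back to Andreev, Vinberg and Èlashvili [AVE]. We include their derivation.

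**Lemma 2.** *If a generic vector has nonzero stabilizer in $\hat{\mathfrak g}$, then $I\le2h^\vee$. In particular, this holds if $K(\hat{\mathfrak g})\neq0$.*

*Proof.* By semicontinuity all stabilizers are nonzero. They are algebraic, so each contains an element $A\neq0$ that is either nilpotent or semisimple with integer eigenvalues. Such elements form countably many conjugacy classes. Hence $G\cdot\ker A$ is dense in $V$ for one such $A$.

By generic smoothness, $V=\mathfrak gx+\ker A$ for some $x\in\ker A$. The map $B\mapsto Bx$ therefore sends $[A,\mathfrak g]$ onto $AV$, and it intertwines $\operatorname{ad}A$ with $A$.

If $A$ is semisimple with traceless part $H$, this gives $\operatorname{tr}_VH^2\le\operatorname{tr}_VA^2\le\operatorname{tr}_{\mathfrak g}(\operatorname{ad}H)^2$, as required.

If $A$ is nilpotent, it gives $\operatorname{rk}A^k\le\operatorname{rk}(\operatorname{ad}A)^k$ for all $k\ge1$. Embed $A$ in an $\mathfrak{sl}_2$-triple with semisimple element $H$. In every $\mathfrak{sl}_2$-module we have $\operatorname{tr}H^2=2\sum_kk\operatorname{rk}A^k$, so the same inequality follows. ∎

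Up to automorphisms, the representations with $I\le2h^\vee$ are the adjoint ones and the following:
$$\begin{array}{ll}
\mathfrak{sl}_N:&\mathbb C^N,\ \Lambda^2,\ S^2,\text{ and }\Lambda^3\text{ for }N=6,7,8;\\
\mathfrak{so}_N:&\mathbb C^N,\text{ and (half-)spinors for }7\le N\le14;\\
\mathfrak{sp}_N:&\mathbb C^N,\ \Lambda^2_0,\text{ and }\Lambda^3_0\text{ for }N=6;\\
\mathfrak g_2,\mathfrak f_4,\mathfrak e_6,\mathfrak e_7:&\mathbb C^7,\ \mathbb C^{26},\ \mathbb C^{27},\ \mathbb C^{56}.
\end{array}\tag{L}$$

Here is the arithmetic. The index $I=c(\lambda)\dim V/\dim\mathfrak g$ strictly increases when a fundamental weight is added to $\lambda$. The classical fundamental representations have these indices:

| $\mathfrak g$ | $2h^\vee$ | $I$ |
|---|---|---|
| $\mathfrak{sl}_N$ | $2N$ | $\binom{N-2}{k-1}$ for $\Lambda^k$ |
| $\mathfrak{so}_N$, $N\ge7$ | $2N-4$ | $2\binom{N-2}{k-1}$ for $\Lambda^k$; $\frac14\dim V$ for spinors |
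| $\mathfrak{sp}_N$ | $N+2$ | $\binom{N-2}{k-1}-\binom{N-2}{k-3}$ for $\Lambda^k_0$ |

Also, $I\cdot\operatorname{rank}\mathfrak g$ is the sum of the squared lengths of the weights. So it is at least $|\mathcal W\lambda|\,(\lambda,\lambda)$, and strictly greater if there are other nonzero weights.

This estimate removes the remaining exceptional fundamental weights. Up to automorphisms, it also removes every sum of two surviving fundamental weights, apart from $\theta$ and three cases:

- $S^2$ for $\mathfrak{sl}_N$, with $I=N+2$;
- $S^2_0$ for $\mathfrak{so}_N$, with $I=2N+4$;
- $\Lambda^3$ for $\mathfrak{so}_7$, with $I=20$.

Only the first of these survives, and $S^3$ fails because its index is $\binom{N+3}2$. This gives (L).

Using the low-rank isomorphisms and triality, the members of (L) missing from our table are:

- $\Lambda^3\mathbb C^7$ and $\Lambda^3\mathbb C^8$;
- the spinors for $N=9,11,13,14$;
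- $\Lambda^2_0\mathbb C^{2n}$ for $n\ge4$, and the representations of $\mathfrak f_4$ and $\mathfrak e_7$.

All have nonconstant invariants. Those that are not orthogonal have the classical invariants of degree 7 on $\Lambda^3\mathbb C^7$, degree 16 on $\Lambda^3\mathbb C^8$, degree 4 on $\mathbb C^{32}$ and $\mathbb C^{56}$, and degree 8 on $\mathbb C^{64}$; see [SK]. By (F3), it remains to show that $K(\mathfrak g)=0$ in these cases.

### 4.2. A Casimir identity

The next calculation is in the spirit of Kostant's Laplacian [Ko]. Let $\mathrm{pr}:\operatorname{End}V\to\mathfrak g$ be the projection orthogonal for the trace form. Define an operator $\tau$ on $V^*\otimes\mathfrak g$ by
$$(\tau\varphi)(x)=\mathrm{pr}\big(z\mapsto\varphi(z)x\big).$$
Let $\tau_1,\tau_2$ denote its actions through the two arguments of $R$. Projecting the Bianchi identity, viewed as an operator in $z$, gives
$$R+\tau_1R+\tau_2R=0.\tag{2}$$

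Choose an orthonormal basis $A_a$ of $\mathfrak g$ consisting of Hermitian operators, and write $\varphi=\sum\varphi_a\otimes A_a$. Then
$$I\,(\tau\varphi)_a(x)=\sum_b\varphi_b(A_aA_bx)=\sum_b\varphi_b(A_bA_ax)+\sum_b\varphi_b([A_a,A_b]x).$$
In other words,
$$I\tau=D^*D+C,\tag{3}$$
where $(D\varphi)(x)=\sum_b\varphi_b(A_bx)=\operatorname{tr}(z\mapsto\varphi(z)x)$, and $C$ is the action of $\sum A_a\otimes A_a$ on $V^*\otimes\mathfrak g$. In particular, $\tau$ is Hermitian.

On a component $V^*_{\lambda+\alpha}$, the operator $C$ is the scalar
$$\tfrac12\big(c(\lambda+\alpha)-c(\lambda)-2h^\vee\big)=(\lambda+\rho,\alpha)+\tfrac12(\alpha,\alpha)-h^\vee.\tag{4}$$
Since $DD^*=c(\lambda)$, the term $D^*D$ affects just one copy of $V^*$. On that copy, $I\tau=c(\lambda)-h^\vee$.

For $\Lambda^3$ and for spinors, $\lambda$ is minuscule, so $V^*\otimes\mathfrak g$ is multiplicity free. Also $c(\lambda)>h^\vee$. The other eigenvalues come from the roots $\alpha$ with $\lambda+\alpha$ dominant:

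| $V$ | $\alpha$ | values of (4) | $I$ |
|---|---|---|---|
| $\Lambda^3\mathbb C^N$, $N=7,8$ | $\theta,\ e_1-e_3,\ e_4-e_N$ | $1,\ 3-N,\ -3$ | $10,\ 15$ |
| spinors of $\mathfrak{so}_N$, $N\ge7$ | $\theta$, and $e_1$ ($N$ odd) or $e_1-e_{N/2}$ ($N$ even) | $1,\ 2-N/2$ | $\frac14\dim V$ |

For $\Lambda^3\mathbb C^7$, $\Lambda^3\mathbb C^8$ and the spinors with $N=11,13,14$, the least eigenvalues of $\tau$ are
$$-\tfrac25,\quad-\tfrac13,\quad-\tfrac7{16},\quad-\tfrac9{32},\quad-\tfrac5{16}.$$
All exceed $-\frac12$. So $1+\tau_1+\tau_2$ is positive definite, and (2) gives $K(\mathfrak g)=0$.

We record one more consequence. Elements of $\mathfrak g^{[1]}$ satisfy $\tau\varphi=-\varphi$, and the least eigenvalue for $\mathfrak{spin}_7$ is $-\frac34$. An element of $\mathfrak g_2^{[1]}$ extends by zero to $\mathbb C^8=\mathbb C^7\oplus\mathbb C$. Hence
$$\mathfrak{spin}_7^{[1]}=0,\qquad\mathfrak g_2^{[1]}=0.\tag{5}$$

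**The spinors of $\mathfrak{so}_9$.** Here $S^2V=\Lambda^0\oplus\Lambda^1\oplus\Lambda^4$, where $\Lambda^k=\Lambda^k\mathbb C^9$. Besides $\Lambda^0\otimes\mathfrak g=\mathfrak g$, the module $S^2V\otimes\mathfrak g$ has the following components. The eigenvalues of $C_1+C_2$ come from (4), applied to $\Lambda^k$.

| | highest weights | $C_1+C_2$ |
|---|---|---|
| $\Lambda^1\otimes\mathfrak g$ | $2100,\ 1110,\ 1000$ | $1,\ -2,\ -7$ |
| $\Lambda^4\otimes\mathfrak g$ | $2211,\ 2111,\ 2110,\ 1111,\ 1110,\ 1100$ | $2,\ -2,\ -3,\ -7,\ -8,\ -10$ |

In particular, $\mathfrak g$ occurs exactly twice. Let $\gamma_1,\dots,\gamma_9$ be real symmetric anticommuting involutions of $V$, and consider the equivariant maps
$$B\longmapsto Q_B(x)=s\langle x,x\rangle B+t\sum_{i<j}\langle\gamma_i\gamma_jx,Bx\rangle\gamma_i\gamma_j\qquad(B\in\mathfrak g).$$
Take a real unit vector $x$ with $\gamma_9x=x$. On the 15-dimensional space $\mathfrak gx=x^\perp$, the operator $Py=\sum_{i<j}\langle\gamma_i\gamma_jx,y\rangle\gamma_i\gamma_jx$ has trace 36. It fixes $\gamma_1x$, so it is not scalar.

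Thus $Q_B(x)x=(s+tP)Bx$ vanishes for all $B$ only if $s=t=0$. So the displayed maps account for both copies of $\mathfrak g$, and $K(\mathfrak g)$ contains no copy of $\mathfrak g$.

It follows that $\sum Q(e_i)=0$ for every $Q\in K(\mathfrak g)$, where $e_i$ is an orthonormal basis of $V$. By (F2),
$$\operatorname{tr}(z\mapsto R(x,z)y)=-\sum\langle R(x,e_i)e_i,y\rangle=\tfrac12\sum\langle Q(e_i)x,y\rangle=0 .$$
Now (2) and (3) give $(C_1+C_2)R=-IR=-4R$. Since $-4$ is not an eigenvalue, $R=0$.

### 4.3. The cases $\Lambda^2_0\mathbb C^{2n}$ ($n\ge4$) and $\mathfrak f_4$

Here $V$ is the complexified space of traceless Hermitian matrices, of size $n$ over the quaternions or of size 3 over the octonions. Let $\mathfrak c$ be its diagonal part. The standard Peirce decompositions are
$$V=\mathfrak c\oplus\bigoplus_{i<j}V_{ij},\qquad\mathfrak g=\mathfrak m\oplus\bigoplus_{i<j}\mathfrak g_{ij}.$$
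The subalgebra $\mathfrak m$ is $\mathfrak{sl}_2^{\oplus n}$ or $\mathfrak{so}_8$. It kills $\mathfrak c$ and preserves each $V_{ij}$. For $x=\operatorname{diag}(t_i)$, the map $B\mapsto Bx$ from $\mathfrak g_{ij}$ to $V_{ij}$ is $t_i-t_j$ times an isomorphism.

So a generic $x\in\mathfrak c$ has stabilizer $\mathfrak m$, and $G\mathfrak c$ is dense in $V$. In particular, $Q(\mathfrak c)\subset\mathfrak m$. If $t_i=t_j$, then $\mathfrak gx\cap V_{ij}=0$, so $Q(x)$ kills $V_{ij}$ by (F2).

Each simple ideal of $\mathfrak m$ acts nontrivially on at least three of the $V_{ij}$. The corresponding component of the quadratic map $Q|_{\mathfrak c}$ therefore vanishes on three distinct hyperplanes, so it is zero. This holds for all $G$-translates of $Q$, and hence $Q=0$.

### 4.4. The case $\mathfrak e_7$

As in §3.5, $\mu(V)$ contains all 56 weights. They form 28 pairs $\pm\nu$, with $(\nu,\nu)=\frac32$ and with inner products $\pm\frac12$ between different pairs.

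The Gram matrix of the 28 squares $\nu^2$ has diagonal entries $\frac94$ and all other entries $\frac14$, so it is nonsingular. The squares therefore span the 28-dimensional space $S^2\mathfrak t^*$. A quadratic form vanishing on $\mu(V)$ thus vanishes on $\mathfrak t^*$ and on all its conjugates, so it is zero. Lemma 1 gives $K(\mathfrak g)=0$.

## 5. Tensor products

### 5.1. Two lemmas on a single factor

For an irreducible semisimple $\mathfrak g\subset\mathfrak{gl}(U)$, let $r(U)$ be the codimension of $\hat{\mathfrak g}v_+$ in $U$. Note that
$$\dim\hat{\mathfrak g}v_\pm=1+\#\{\alpha>0:(\lambda,\alpha)>0\}\le1+\tfrac12|\Delta|.\tag{6}$$

**Lemma 3.** *If $r(U)=0$, then $\mathfrak g$ is $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$. If $r(U)=1$, then $\mathfrak g$ is $\mathfrak{so}(U)$, or $\mathfrak g_2$ on $\mathbb C^7$, or $\mathfrak{spin}_7$ on $\mathbb C^8$.*

*Proof.* A tensor product with factors of dimensions $n$ and $m$ has $r\ge(n-1)(m-1)$. This leaves only $\mathfrak{so}_4$ among the non-simple algebras.

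For simple $\mathfrak g$, (6) gives $\dim U<\dim\hat{\mathfrak g}$, so Lemma 2 applies. Evaluating (6) on (L) and on the adjoint representations gives the stated cases, and $r\ge3$ for all others. ∎

**Lemma 4.** *Let $\mathfrak g$ be simple. Suppose that a nonzero map $A:\Lambda^2U\to\hat{\mathfrak g}$ and a symmetric form $b$ satisfy*
$$A(x,y)x=b(x,x)y-b(x,y)x.\tag{7}$$
*Then $r(U)\le1$.*

*Proof.* Assume $r=r(U)\ge2$, and put $T_\pm=\hat{\mathfrak g}v_\pm$ and $N_\pm=U/T_\pm$. Write $B=A(v_+,v_-)$ and $\beta=b(v_+,v_-)$. Equation (7) forces $b(v_\pm,v_\pm)=0$, since otherwise $T_\pm=U$. Together with its polarization in $x$, it gives
$$Bv_\pm=\mp\beta v_\pm,\qquad(\beta\pm B)z\equiv2b(v_\pm,z)v_\mp\pmod{T_\pm}.\tag{8}$$

The solutions $(A,b)$ form a $\mathfrak g$-module. By (F4), we may choose a weight vector in it of one of two kinds:

1. $\beta=1$. Then $B\in\mathfrak t\oplus\mathbb C$, and (8) gives $U=T_++T_-$.
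2. $b=0$ and $B\ne0$. Then $Bv_\pm=0$ and $BU\subset T_+\cap T_-$.

*The weight $\lambda$ is a multiple of a fundamental weight.* This is clear in rank one. In higher rank Lemma 2 applies: in case 1 because $\dim U\le2+|\Delta|<\dim\hat{\mathfrak g}$, and in case 2 because $A(x,y)x=0$. By (L), the only possible exception is the adjoint representation of $\mathfrak{sl}_N$, $N\ge3$.

There $T_+\cap T_-=T_\pm\cap\mathfrak t$ is the line spanned by the coroot of $\theta$. So $T_++T_-\neq U$, and no weight vector of $\hat{\mathfrak g}$ has this line as its image. Both cases are excluded.

Let $i$ and $j$ be the nodes of the Dynkin diagram supporting $\lambda$ and $-w_0\lambda$. Let $E_l,F_l$ be the Chevalley generators. The stabilizers $\mathfrak p_\pm\subset\hat{\mathfrak g}$ of the lines $\mathbb Cv_\pm$ are maximal parabolic subalgebras.

The space $T_+$ is stable under all $E_l$, and $E_jv_-$ generates a hyperplane of $U$ under these operators. Since $r\ge2$, this and the mirror argument give
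$$v_-,\,E_jv_-\notin T_+,\qquad v_+,\,F_iv_+\notin T_-.\tag{9}$$

*Case 1.* By (8), the operator $1\pm B$ has trace 2 on $N_\pm$. Hence
$$\operatorname{tr}_{N_+}B-\operatorname{tr}_{N_-}B=4-2r\le0.$$
The line $\Lambda^{\rm top}T_+\subset\Lambda U$ is stable under $\mathfrak p_+$ but not under $\mathfrak g$. Its weight is therefore $\kappa\lambda$ with $\kappa>0$. So $\mathfrak t$ acts on $N_+$ and $N_-$ with traces $-\kappa\lambda$ and $-\kappa w_0\lambda$. The scalar part of $B$ cancels in the difference above, which thus equals
$$-\kappa(\lambda-w_0\lambda)(B)=2\kappa>0.$$
This is a contradiction.

*Case 2.* Let $\mathfrak k_\pm$ be the ideal of $\mathfrak p_\pm$ that kills $v_\pm$ and $N_\pm$. The intersection $\mathfrak k=\mathfrak k_+\cap\mathfrak k_-$ contains $B$. It is stable under $\mathfrak p_+\cap\mathfrak p_-$ and under $w_0$.

We claim that $\mathfrak k$ contains a root vector. Otherwise $B\in\mathfrak t\oplus\mathbb C$. Since $\mathfrak p_+\cap\mathfrak p_-$ contains $E_l$ for $l\ne j$ and $F_l$ for $l\ne i$, we get $\alpha_l(B)=0$ unless $l=i=j$. Also $(\lambda-w_0\lambda)(B)=0$. Hence $B$ is a scalar killing $v_+$, which is impossible.

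So $\mathfrak k$ contains some $E_\alpha$, and we may take $\alpha>0$. Since $E_\alpha v_-=0$, the root $\alpha$ is supported in a component $\Sigma$ of the diagram with $j$ removed. The ideal $\mathfrak k_-$ then contains the simple subalgebra belonging to $\Sigma$, which therefore kills $N_-$.

By (9), both $\lambda$ and $\lambda-\alpha_i$ are orthogonal to $\Sigma$. So $i$ is neither in $\Sigma$ nor joined to it. Since $j$ is joined to $\Sigma$, the connected set $\Sigma\cup\{j\}$ avoids $i$. Therefore $E_\alpha$ and $E_j$ lie in the same simple Levi factor of $\mathfrak p_+$. It follows that $E_j\in\mathfrak k_+$, contradicting (9). ∎

### 5.2. Two observations

Now let $V=U\otimes W$ and $\mathfrak g=\mathfrak g_U\oplus\mathfrak g_W$, with $n=\dim U\ge3$ and $m=\dim W\ge2$. For $Q\in K(\hat{\mathfrak g})$, write
$$Q(x)=A(x)\otimes1+1\otimes B(x),\qquad A(x)\in\mathfrak g_U,\quad B(x)\in\hat{\mathfrak g}_W .$$

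**(T1)** *$A$ determines $Q$.* Suppose $A=0$. Apply the Bianchi identity to three vectors $u_i\otimes w_i$ with $u_1,u_2,u_3$ independent. The coefficient of $u_3$ gives $R(u_1\otimes w_1,u_2\otimes w_2)=0$, so $R=0$.

Next take any basis $w_1,\dots,w_m$ of $W$, and let $x=\sum_{i\le k}x_i\otimes w_i$ with $k<m$. By (F2), $Q(x)(z\otimes w_m)\in\hat{\mathfrak g}x$. The coefficient of $w_m$ gives
$$\big(A(x)+B_{mm}(x)\big)U\subset\operatorname{span}(x_1,\dots,x_k).\tag{10}$$

**(T2)** *Let $k\in\{1,2\}$ and $k<m$. If $A$ is nonzero on some tensor of rank at most $k$, then $r(U)<k$.* For a suitable basis, the operator in (10) is generically nonzero. The highest weight orbit spans $U$, so this operator is generically nonzero on some fixed vector $v$ of that orbit. Thus a generic $k$-plane meets $\hat{\mathfrak g}_Uv$ nontrivially, which means $r(U)<k$.

Assume from now on that $\mathfrak g$ is not simple and that $Q\ne0$. The products $\mathbb C^2\otimes\mathbb C^2$ and $(\mathbb C^2)^{\otimes3}$ are in rows 15 and 11. In every other case we can group the simple factors so that either $n,m\ge3$, or else $m=2$, $n\ge3$ and $\mathfrak g_U$ is simple.

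### 5.3. The case $n,m\ge3$

By (T1), (F5) and (T2), we have $r(U)\le1$, and likewise $r(W)\le1$. By Lemma 3, each factor either is the full special linear algebra or preserves a nondegenerate form. If both are special linear, we are in row 2 or 3.

So suppose that $\mathfrak g_U$ preserves a form $J$. We show that $Q=Q_\omega$ for some $\omega$.

View $x$ as an $n\times m$ matrix, and use $J$ to view $A(x)$ as a symmetric or skew element of $U\otimes U$. Let $x$ have rank two and nondegenerate column space $P$. Taking adjoints in (10) shows that $A(x)$ acts on $P^\perp$ as the scalar $B_{mm}(x)$. This scalar is zero, because $P^\perp$ is nonzero and nondegenerate. Thus $A(x)\in P\otimes P$. By continuity this holds for every $x$ of rank two.

Let $\xi,\eta\in U^*$ be independent. By (F5), the quadratic form $A(x)(\xi,\eta)$ vanishes on both subspaces $\{\xi x=0\}$ and $\{\eta x=0\}$. Hence
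$$A(x)(\xi,\eta)=\omega_{\xi,\eta}(\xi x,\eta x)$$
for a bilinear form $\omega_{\xi,\eta}$ on $W$. Additivity in $\eta$ gives $\omega_{\xi,\eta}=\omega_{\xi,\eta+\eta'}=\omega_{\xi,\eta'}$ whenever $\xi,\eta,\eta'$ are independent. The same holds in $\xi$. Since $n\ge3$, all these forms equal a single $\omega$.

Thus $A$ is the left factor in (1). Applying (T1) to $Q-Q_\omega$, with both factors special linear, gives $Q=Q_\omega$.

By §3.2, the values of $A$ span the whole orthogonal or symplectic algebra of $J$, so this algebra is $\mathfrak g_U$. If $\mathfrak g_W=\mathfrak{sl}(W)$, we are in row 23 or 24.

Otherwise the same argument applies to $W$, and shows that the right factors in (1) span $\mathfrak g_W$. Irreducibility forces $\omega$ to be invertible, and then $\mathfrak g_W$ is the algebra preserving $\omega$. Since $J$ and $\omega$ have opposite symmetry, this is row 20.

We have also proved:
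$$\text{in rows 20, 23 and 24, every element of }K(\hat{\mathfrak g})\text{ has the form }Q_\omega.\tag{11}$$

### 5.4. The case $m=2$ with $\mathfrak g_U$ simple

If $r(U)=0$, we are in row 2 or 18. Otherwise (T2) shows that $A$ vanishes on tensors of rank one. Then $A(x,y):=A(x\otimes w_1+y\otimes w_2)$ is bilinear and skew. It is nonzero by (T1).

Since $Q$ kills its argument, $A(x,y)x\in\operatorname{span}(x,y)$. So $y\mapsto A(x,y)x$ induces an operator on $U/\mathbb Cx$ for which every vector is an eigenvector. This operator is a scalar, and taking its trace shows that the scalar is a quadratic form $b(x,x)$. Therefore
$$A(x,y)x=b(x,x)y-c(x,y)x$$
with $c$ bilinear. Setting $y=x$ shows that $c-b$ is skew. So $A+(c-b)\mathrm{Id}$ is a nonzero solution of (7). Lemmas 4 and 3 put us in row 11, 21 or 22.

In rows 21 and 22, the form $b$ vanishes on the highest weight orbit, which consists of the nonzero null vectors. So $b$ is a multiple of the metric. If $b=0$, then $A(x,y)x$ is both proportional and orthogonal to $x$, so it vanishes identically. Then $A(\cdot,y)\in\mathfrak g_U^{[1]}=0$ by (5). With (T1) and §3.3, this gives
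$$\dim K(\hat{\mathfrak g})=1\quad\text{in rows 21 and 22}.\tag{12}$$

## 6. End of the proof

**Part (a).** By §§3–5, it remains to show that $K(\hat{\mathfrak g})=K(\mathfrak g)$ for the semisimple entries outside rows 1, 2, 5, 7, 9 and 19.

For rows 20, 23 and 24 this follows from (11). Apart from row 4, the others have invariants, so (F3) applies:

- the determinant in rows 3 and 6;
- a quadratic form in rows 8, 15–18 and 26;
- the cubic form in row 10;
- the Gram determinant in rows 11, 21 and 22;
- $\operatorname{tr}\mu(x)^2$ in rows 12–14.

In row 4, let $x\in\Lambda^2\mathbb C^n$ have rank four, with support $E\subset\mathbb C^n$. The matrix $Q(x)\in\mathfrak{gl}_n$ kills $x\wedge x$, so it preserves $E$ and is traceless on $E$. By (F2), it acts by zero on $\Lambda^2(\mathbb C^n/E)$. Since $n\ge6$, it is traceless on $\mathbb C^n/E$ as well. By (F5), $\operatorname{tr}Q=0$. This proves (a).

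**Part (b)** was proved in §3.1.

**Part (c).** The listed cases have the invariant solutions of §§3.2–3.3, or $Q(x)=x^2-\frac1n\operatorname{tr}(x^2)\mathrm{Id}$ on $\mathfrak{sl}_n$.

Conversely, let $R$ be invariant, with values spanning $\mathfrak h$. Then $\mathfrak h$ is in the table. Also $\mathfrak h=\mathfrak g$, because $\mathrm{Id}$ acts on $R$ by $-2$.

By (F4), $H=R(v_+,v_-)$ has a nonzero component in each simple factor. Its weight $\lambda+w_0\lambda$ is fixed by $w_0$, so it is not a root and must be zero. Thus $H\in\mathfrak t$, and $V$ carries an invariant bilinear form $\langle\,,\rangle$.

Exclude the adjoint representations of $\mathfrak{sl}_n$, $n\ge3$. By the table, $\lambda$ restricts on each simple factor to a multiple of a fundamental weight. The element $H$ commutes with the simple root vectors that kill both $v_+$ and $v_-$. So its component in each factor is a nonzero multiple of the corresponding component of $\lambda$.

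The same is true at $(v_+,v_-)$ of the equivariant map $(x,y)\mapsto(B\mapsto\langle Bx,y\rangle)$. By (F4), this map is proportional to $R$ on each factor. Since $R$ is symmetric, the form $\langle\,,\rangle$ is symplectic.

The non-simple symplectic entries are rows 11 and 20–22. If $\mathfrak g$ is simple, then $Q(v_+)v_-=-2Hv_+\neq0$, so $2\lambda$ is a root. This excludes rows 12–14 and leaves rows 7 and 19.

**Part (d).** In rows 21 and 22 we have $\dim K(\mathfrak g)=1$ by (12). The same holds in row 19: for $\mathfrak{sl}_2$, the stabilizer of $x\ne0$ is spanned by $y\mapsto\Omega(x,y)x$, so $Q$ is this map times a regular function on $\mathbb P^1$. In these three rows $S_x=\xi(x)Q$ with $Q\neq0$ fixed, and $\xi(x)Q(x)=0$ forces $\xi=0$.

In rows 20, 23 and 24, (11) gives $S_x=Q_{\omega(x)}$. Write $\omega(x)=\sum_k\omega_k(x_k)$, where $x_1,\dots,x_n$ are the rows of the matrix $x$ and each $\omega_k$ is linear. The condition $S_x(x)=0$ implies
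$$\sum_k\omega_k(x_k)(x_i,x_j)=0\quad\text{for all }i,j.$$
The matrix has at least three rows. Given $k$, choose $i,j$ so that $i,j,k$ are distinct. Only one term involves $x_k$, so $\omega_k=0$. Hence $S=0$.

**Part (e).** We use the following general fact from [G2]. If the holonomy algebra of a torsion-free connection is symmetric, then the curvature is parallel. Its value at a point is then annihilated by the holonomy algebra, and its image spans that algebra.

An absolutely irreducible real form of row 23 or 24 is symmetric by (d). If it were a holonomy algebra, its complexified curvature would be a tensor as in (c). Rows 23 and 24 do not occur in (c). ∎

## References

[AVE] E. M. Andreev, È. B. Vinberg, A. G. Èlashvili, *Orbits of greatest dimension in semi-simple linear Lie groups*, Funct. Anal. Appl. 1 (1967), 257–261.

[G1] A. S. Galaev, *Irreducible complex skew-Berger algebras*, Differential Geom. Appl. 27 (2009), 743–754; arXiv:0811.2719.

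[G2] A. S. Galaev, *Holonomy of supermanifolds*, Abh. Math. Semin. Univ. Hambg. 79 (2009), 47–78; arXiv:math/0703679.

[G3] A. S. Galaev, *Irreducible holonomy algebras of odd Riemannian supermanifolds*, arXiv:1101.0495.

[Ka] V. G. Kac, *Lie superalgebras*, Adv. Math. 26 (1977), 8–96.

[Ko] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961), 329–387.

[MS] S. Merkulov, L. Schwachhöfer, *Classification of irreducible holonomies of torsion-free affine connections*, Ann. of Math. 150 (1999), 77–149.

[S] L. Schwachhöfer, *Connections with irreducible holonomy representations*, Adv. Math. 160 (2001), 1–80.

[SK] M. Sato, T. Kimura, *A classification of irreducible prehomogeneous vector spaces and their relative invariants*, Nagoya Math. J. 65 (1977), 1–155.
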